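\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\G}{\Gamma}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}[1]{\,{}^t\!{#1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title[A short proof of Maass relations]{A short proof of Maass relations for Saito-Kurokawa lifts of higher levels}
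\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzec proved that Siegel cusp forms of degree $2$ and level $\G_0(N_1,N_2)$ associated to P-CAP representations satisfy a version of Maass relations. Her argument goes through Bessel models and ray class groups. We give a short proof which uses neither. The spherical vector at a good prime is a power of the norm of a $2\times 2$ matrix. Such a matrix has the same elementary divisors as its transpose, and this forces a linear relation between finitely many translates of the modular form. The Maass relation is one Fourier coefficient of that relation.
\end{abstract}

\maketitle

\section{Introduction}

Write $[a,b,c]$ for the matrix $\smat{a}{b/2}{b/2}{c}$. Among Siegel cusp forms of degree $2$, weight $k$ and full level, Saito-Kurokawa lifts are singled out by the \emph{Maass relations}
$$a(F,[a,b,c])=\sum_{r\mid\gcd(a,b,c)}r^{k-1}a\Big(F,\Big[\frac{ac}{r^2},\frac br,1\Big]\Big),$$
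which can be read off from their construction out of Jacobi forms \cite{EZ}. The construction extends to higher levels \cite{Ibu}, but there it does not reach all the forms that lie in Saito-Kurokawa representations. One therefore wants to derive the relations from the representation alone.

Let $F$ be a cusp form of level $\G_0(N_1,N_2)$ whose adelisation generates an irreducible representation $\pi=\otimes_p\pi_p$ of $\GSp_4(\A)$. We say that $F$ is \emph{associated to a P-CAP representation} if, for every prime $p\nmid N_2$,
\begin{equation}\label{P}
\pi_p\cong\chi_p1_{\GL_2}\rtimes\chi_p^{-1}\quad\text{with an unramified character $\chi_p$ of $\Q_p^\times$.}\tag{P}
\end{equation}
This is the precise meaning given to the term in \cite[Section 6]{Mar}, where the main result of that paper is proved. In a wider sense the term also covers quadratic twists of such $\pi$. Our proof applies to these too, but a sign enters the formula; see Remark \ref{rem:twist}.

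\begin{theorem}
Let $N_1\mid N_2$, and let $F$ be a Siegel cusp form of weight $k$ and level $\G_0(N_1,N_2)$ associated to a P-CAP representation. Suppose that $a,b,c$ are integers with $[a,b,c]$ positive definite, $\gcd(a,b,c,N_2)=1$ and $\gcd(c,N_1)=1$. Then for every positive integer $L\mid N_2^\infty$,
\begin{equation}\label{eq:maass}
a(F,L[a,b,c])=\sum_{r\mid\gcd(a,b,c)}r^{k-1}a\Big(F,L\Big[\frac{ac}{r^2},\frac br,1\Big]\Big).
\end{equation}
\end{theorem}

Marzec \cite{Mar} states this with the condition $\big(\frac{b^2-4ac}{p}\big)=-1$ for all $p\mid N_1$ in place of $\gcd(c,N_1)=1$. Her condition implies ours, because $p\mid c$ gives $b^2-4ac\equiv b^2\pmod{4p}$. The more general \cite[Theorem 6.1]{Mar}, which is phrased in terms of a ray class group, is also contained in the theorem above (Remark \ref{rem:ray}).

The proof in \cite{Mar} develops the method used for full level by Pitale, Saha and Schmidt \cite{PSS}. It requires uniqueness of Bessel models, Sugano's formula and the local Maass relation of \cite{PSS}, an evaluation of global Bessel periods, invariance of Fourier coefficients under an adelic torus, and a comparison of ray class groups with classes of binary quadratic forms. None of this is needed here. From representation theory we use only the factorisation $\pi=\otimes_p\pi_p$ and the Iwasawa decomposition. We write down the spherical vector in the induced model \eqref{P} (Lemma \ref{lem:vector}), observe that it has a symmetry (Lemma \ref{lem:symmetry}), and compare Fourier coefficients (Theorem \ref{thm:relation}).

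The symmetry itself has a history. The identity of Theorem \ref{thm:relation}, and the idea of specialising it to obtain Maass relations, are found in the work of Heim \cite{H1,H3}, who showed that identities of this kind characterise the lifts of Jacobi forms of index $1$. He also proved the symmetry for Eisenstein series \cite{H2}, by means of Garrett's coset decomposition and an involution of the Hecke algebra. Lemma \ref{lem:symmetry} may be seen as a $p$-adic counterpart of that result. For prime index the identity is the Maass $p$-relation, which expresses the agreement of two paramodular level raising operators. Its link with Saito-Kurokawa lifts was studied by Roberts and Schmidt \cite{RS1,RS2} and by Pitale and Schmidt \cite{PSch}; see the survey \cite[Section 3.2]{FPRS}. We rely on none of these results. Our contribution is a direct derivation of the symmetry from \eqref{P}, for all indices prime to the level at once, and the observation that this alone yields Marzec's theorem.

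Our notation is as follows.
\begin{itemize}
\item $G=\GSp_4$ is the group of $g\in\GL_4$ with $\T{g}\smat{0}{1_2}{-1_2}{0}g=\mu(g)\smat{0}{1_2}{-1_2}{0}$ for a scalar $\mu(g)$. Its Siegel parabolic subgroup $P$ consists of the matrices $\smat{A}{*}{0}{u\T{A}^{-1}}\in G$.
\item $\G_0(N_1,N_2)\subseteq\Sp_4(\Z)$ and $I_p\subseteq G(\Z_p)$ are the subgroups of matrices $\smat ABCD$ with
$$C\equiv0\pmod{N_2},\qquad A_{12}\equiv D_{21}\equiv 0\pmod{N_1}.$$
In particular, $I_p=G(\Z_p)$ if $p\nmid N_2$.
\item $\G^0(N)$ is the group of matrices in $\SL_2(\Z)$ whose upper right entry is divisible by $N$.
\item $\|W\|_p$ is the largest $p$-adic absolute value of an entry of a matrix $W$.
\item $e(x)=e^{2\pi ix}$, and $L\mid N^\infty$ means that each prime factor of $L$ divides $N$.
\end{itemize}

\section{Preliminaries}

From now on $F$ is as in the Theorem. For $g=\smat ABCD\in G(\R)^+$ put
$$(F|_kg)(Z)=\mu(g)^k\det(CZ+D)^{-k}F\big((AZ+B)(CZ+D)^{-1}\big).$$
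The adelisation $\Phi\in\pi$ of $F$ is given by
\begin{equation}\label{eq:adelisation}
\Phi(\gamma g\kappa)=(F|_kg)(i1_2),\qquad\gamma\in G(\Q),\ g\in G(\R)^+,\ \kappa\in\prod_{p<\infty}I_p.
\end{equation}
In the coordinates $Z=\smat{\tau}{z}{z}{\tau'}$ the Fourier expansion reads
$$F(\tau,z,\tau')=\sum_{a,b,c\in\Z}a(F,[a,b,c])\,e(a\tau+bz+c\tau'),$$
where $a(F,T)=0$ unless $T$ is positive definite. If $U\in\G^0(N_1)$, then $\diag(U,\T{U}^{-1})$ lies in $\G_0(N_1,N_2)$, and so
\begin{equation}\label{eq:invariance}
a(F,\T{U}TU)=a(F,T).
\end{equation}

For $p\nmid N_2$ choose $s_p\in\C$ with $\chi_p|\cdot|_p^{3/2}=|\cdot|_p^{s_p}$. By definition, the representation in \eqref{P} is the action of $G(\Q_p)$ by right translation on the locally constant functions $f\colon G(\Q_p)\to\C$ such that
\begin{equation}\label{eq:induced}
f(qg)=|u^{-1}\det A|_p^{s_p}f(g)\qquad\text{for all }q=\mat{A}{*}{0}{u\T{A}^{-1}}\in P(\Q_p).
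\end{equation}
Since $G(\Q_p)=P(\Q_p)G(\Z_p)$, the $G(\Z_p)$-invariant vectors are the multiples of a single function $f_p$ with $f_p(1)=1$, the \emph{spherical vector}.

\section{The spherical vector}

For $g=(g_{ij})\in G$ let $x_{ij}(g)=\mu(g)^{-1}(g_{i1}g_{j2}-g_{i2}g_{j1})$ be the normalised minors of the first two columns. We collect four of them in the matrix
\begin{equation}\label{eq:X}
X(g)=\mat{x_{12}}{x_{14}}{x_{32}}{x_{34}}
=\frac1{\mu(g)}\mat{g_{11}}{g_{12}}{g_{31}}{g_{32}}\mat01{-1}0\mat{g_{21}}{g_{41}}{g_{22}}{g_{42}}.
\end{equation}
Given $h_1,h_2\in\GL_2$ with equal determinants, let $h_1\times h_2\in G$ be the matrix with $h_1$ in rows and columns $1,3$, with $h_2$ in rows and columns $2,4$, and with zeros elsewhere. Its multiplier is $\det h_1$, and \eqref{eq:X} shows that
\begin{equation}\label{eq:equivariance}
X\big((h_1\times h_2)g\big)=(\det h_1)^{-1}\,h_1X(g)\T{h_2}.
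\end{equation}

\begin{lemma}\label{lem:vector}
For $p\nmid N_2$ and $g\in G(\Q_p)$ we have $X(g)\neq0$ and $f_p(g^{-1})=\|X(g)\|_p^{-s_p}$.
\end{lemma}

\begin{proof}
Put $\nu(g)=\max_{i,j}|x_{ij}(g)|_p>0$. Left multiplication by an element of $G(\Z_p)$ acts on the six minors through $\GL_6(\Z_p)$, so it preserves $\nu$. Right multiplication by $q$ as in \eqref{eq:induced} multiplies every $x_{ij}$ by $u^{-1}\det A$. As $\nu(1)=1$, it follows that $f_p(g^{-1})=\nu(g)^{-s_p}$.

The first two columns of $g$ are orthogonal for the symplectic form, that is, $x_{13}+x_{24}=0$. By \eqref{eq:X}, $\det X(g)=x_{13}x_{24}=-x_{13}^2$. Hence $|x_{13}|_p=|x_{24}|_p\le\|X(g)\|_p$, and $\nu(g)=\|X(g)\|_p$.
\end{proof}

Now fix an integer $m>1$ prime to $N_2$. Put $R=\prod_{p\mid m}\Q_p$ and $\oo=\prod_{p\mid m}\Z_p$, and view $f=\otimes_{p\mid m}f_p$ as a function on $G(R)$. Let
$$\HH_m=\left\{\mat rj0d\in M_2(\Z)\colon r,d>0,\ rd=m,\ 0\le j<d\right\}$$
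be the matrices that define the $m$-th Hecke operator on elliptic modular forms. To $h\in\HH_m$ we attach two elements of $G(\Z[1/m])$:
$$h^\uparrow=h\times\mat m001,\qquad h^\downarrow=1_2\times h\mat100{1/m}.$$

\begin{lemma}\label{lem:symmetry}
For every $g\in G(R)$,
$$\sum_{h\in\HH_m}f\big(g(h^\uparrow)^{-1}\big)=\sum_{h\in\HH_m}f\big(g(h^\downarrow)^{-1}\big).$$
\end{lemma}

\begin{proof}
For $W=(W_p)\in M_2(R)$ with all $W_p\ne0$, put
$$\varphi(W)=\prod_{p\mid m}\|W_p\|_p^{-s_p},\qquad\Sigma(W)=\sum_{h\in\HH_m}\varphi(hW).$$
Take $W=X(g^{-1})\diag(1,1/m)$. By \eqref{eq:equivariance}, $X(h^\uparrow g^{-1})=hW$ and $X(h^\downarrow g^{-1})=W\T{h}$. As $\varphi$ is invariant under transposition, Lemma \ref{lem:vector} turns the assertion into $\Sigma(W)=\Sigma(\T{W})$.

Let $K=\GL_2(\oo)$. By the Hermite normal form, $\HH_m$ is a set of representatives for $K\backslash\{h\in M_2(\oo)\colon\det h\in m\oo^\times\}$, and right multiplication by an element of $K$ permutes these cosets. Since $\varphi$ is left and right $K$-invariant, so is $\Sigma$. By the elementary divisor theorem, $KWK$ contains a diagonal matrix, and therefore contains $\T{W}$. Thus $\Sigma(W)=\Sigma(\T{W})$.
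\end{proof}

The last step is Gelfand's transposition trick, familiar from the proof that the Hecke algebra of $\GL_2$ is commutative.

\section{The relation}

We now carry Lemma \ref{lem:symmetry} over to $F$.

\begin{thm}\label{thm:relation}
For every positive integer $m$ prime to $N_2$ and all $a,b,c\in\Z$,
\begin{equation}\label{eq:relation}
\sum_{r\mid\gcd(a,b,m)}r^{k-1}a\Big(F,\Big[\frac{am}{r^2},\frac br,c\Big]\Big)
=\sum_{r\mid\gcd(b,c,m)}r^{k-1}a\Big(F,\Big[a,\frac br,\frac{cm}{r^2}\Big]\Big).
\end{equation}
\end{thm}

\begin{proof}
We may assume $m>1$. Write $\pi\cong(\otimes_{p\mid m}\pi_p)\otimes\pi'$. The vector $\Phi$ is fixed by $G(\oo)$, so it corresponds to $f\otimes v$ for some $v\in\pi'$. Every linear relation between right $G(R)$-translates of $f$ therefore holds for $\Phi$. If $\gamma_R$ denotes the image of $\gamma\in G(\Q)$ in $G(R)\subset G(\A)$, Lemma \ref{lem:symmetry} gives
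$$\sum_{h\in\HH_m}\Phi\big(g(h^\uparrow_R)^{-1}\big)=\sum_{h\in\HH_m}\Phi\big(g(h^\downarrow_R)^{-1}\big),\qquad g\in G(\A).$$
Let $\gamma$ be one of the $h^\uparrow$ or $h^\downarrow$. It lies in $G(\Z[1/m])$, its blocks $A,D$ are diagonal and its block $C$ is zero. Hence $\gamma\in I_p$ for all $p\nmid m$, and for $g\in G(\R)^+$ we get from \eqref{eq:adelisation}
$$\Phi(g\gamma_R^{-1})=\Phi(\gamma g\gamma_R^{-1})=\big((F|_k\gamma)|_kg\big)(i1_2).$$
Consequently $\sum_hF|_kh^\uparrow=\sum_hF|_kh^\downarrow$, or explicitly,
$$\sum_{rd=m}r^k\sum_{j=0}^{d-1}F\Big(\frac{r\tau+j}{d},\,rz,\,m\tau'\Big)
=\sum_{rd=m}r^k\sum_{j=0}^{d-1}F\Big(\tau,\,rz,\,r^2\tau'+\frac jd\Big).$$

We compare the coefficients of $e(a\tau+bz+mc\tau')$. On the left, the pair $(r,d)$ contributes through the term of $F$ with index $[am/r^2,b/r,c]$. This term survives the summation over $j$ only if $am/r^2\in d\Z$, that is, $r\mid a$. On the right the index is $[a,b/r,cm/r^2]$ and the condition is $cm/r^2\in d\Z$, that is, $r\mid c$. In both cases we need $r\mid b$, and the surviving term is multiplied by $r^kd=mr^{k-1}$. Division by $m$ gives \eqref{eq:relation}.
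\end{proof}

\section{Maass relations}

\begin{proof}[Proof of the Theorem]
Suppose first that $\gcd(c,N_2)=1$. Apply Theorem \ref{thm:relation} with $m=c$ to the triple $(La,Lb,L)$. Because $L$ is prime to $c$, the right side of \eqref{eq:relation} is the single term $a(F,L[a,b,c])$, and the left side is the sum in \eqref{eq:maass}.

To reduce to this case, we note that neither side of \eqref{eq:maass} changes if $[a,b,c]$ is replaced by $\T{U}[a,b,c]U$ with $U\in\G^0(N_1)$. For the left side this is \eqref{eq:invariance}. The right side depends only on $\gcd(a,b,c)$ and $b^2-4ac$. Indeed, two half-integral matrices $[*,\beta,1]$ and $[*,\beta',1]$ of equal discriminant have $\beta'=\beta+2t$ with $t\in\Z$, so they are related by $\smat10t1\in\G^0(N_1)$.

It remains to make the lower right entry prime to $N_2$, which is done in the classical way. Let $x$ be the largest divisor of $N_2$ prime to $c$, and let $y$ be the product of the primes that divide $N_2$ and $c$ but not $a$. Then $N_1\mid x$ and $\gcd(x,y)=1$, so there is a matrix $U=\smat{*}{x}{*}{y}\in\G^0(N_1)$. The lower right entry of $\T{U}[a,b,c]U$ is
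$$c'=ax^2+bxy+cy^2.$$
A prime $p\mid N_2$ divides exactly two of these three terms. The exception is the third term if $p\nmid c$, the first if $p\mid c$ and $p\nmid a$, and the second if $p$ divides both $a$ and $c$, since then $p\nmid b$. Thus $\gcd(c',N_2)=1$.
\end{proof}

We close with two remarks on the scope of the Theorem. Neither is used in its proof.

\begin{rem}\label{rem:ray}
The matrices treated in \cite[Theorem 6.1]{Mar} have the form $nT_0$, where $n$ is a positive integer and
$$T_0=\diag(M,1)\,S'\,\diag(M,1),\qquad S'=(\det\gamma)^{-1}\T{\gamma}S\gamma .$$
Here $T_0$ is half-integral, positive definite and primitive, and $S=[*,*,1]$. At each $p\mid N_1$ the matrix $\gamma\in\GL_2(\Q)$ equals $t_p\kappa_p^{-1}$, where $\T{t_p}St_p=(\det t_p)S$ and $\kappa_p\in\GL_2(\Z_p)$ is diagonal modulo $p$. So $S'=(\det\kappa_p)\T{\kappa_p}^{-1}S\kappa_p^{-1}$, and the lower right entry of $T_0$ is prime to $N_1$. Write $n=Ln'$ with $L\mid N_2^\infty$ and $\gcd(n',N_2)=1$. Then \eqref{eq:maass} for $[a,b,c]=n'T_0$ is the relation of \cite[Theorem 6.1]{Mar}. It also shows that $a(F,nT_0)$ depends only on $n$ and the discriminant of $T_0$.
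\end{rem}

\begin{rem}\label{rem:twist}
Suppose only that $\pi$ is equivalent at almost all places to a constituent of a representation induced from cuspidal data on $P$. By the work of Piatetski-Shapiro \cite{PS} (see also \cite{Gan}), there is a Hecke character $\sigma$ with $\sigma^2=1$, unramified at the primes $p\nmid N_2$, such that $\pi\otimes(\sigma\circ\mu)$ satisfies \eqref{P}. The spherical vector of $\pi_p$ is then $f_p\cdot(\sigma_p\circ\mu)$. As $\mu(h^\uparrow)=m$ and $\mu(h^\downarrow)=1$, the only change in the argument is a factor $\epsilon(m)=\prod_{p\mid m}\sigma_p(m)=\pm1$ on the left of Lemma \ref{lem:symmetry} and of \eqref{eq:relation}. Hence \eqref{eq:maass} holds with its right side multiplied by $\epsilon(c')$.

This sign cannot be dropped, so \eqref{eq:maass} as it stands has to be read for untwisted $\pi$. To see this, let $F_0$ be Igusa's cusp form of weight $10$, and put
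$$F(\tau,z,\tau')=F_0(\tau,z,\tau'+\tfrac13)-F_0(\tau,z,\tau'-\tfrac13).$$
Take $(N_1,N_2)=(3,9)$ and $u_j=1_2\times\smat{1}{j/3}{0}{1}$. A matrix multiplication gives $\kappa u_j\in u_{\mu(\kappa)j}G(\Z_3)$ for $\kappa\in I_3$ and $j=\pm1$. So $F$ has level $\G_0(3,9)$, and its adelisation generates the twist of the representation of $F_0$ by the quadratic character of conductor $3$. Here $\big(\frac{-4}{3}\big)=-1$, and yet $a(F,[2,2,1])=-a(F,[1,2,2])=i\sqrt3\,a(F_0,1_2)\neq0$.
\end{rem}

\end{document}
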